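# Exact criteria for the breakup of quantum liquid filaments and droplet arrays

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive exact results for the Rayleigh-Plateau instability of a filament made of a self-bound Bose-Bose mixture, within mean-field plus Lee-Huang-Yang theory. Every free-standing filament is unstable, and the fastest mode of any unstable filament has a wave number of at most $1/\sqrt2$ times the cutoff. For a mixture with locked density ratio in a harmonic waveguide of any strength, the filament is unstable if its axial density does not exceed the bulk equilibrium density $\rho_0$, and stable if it reaches $9\rho_0/4$. We bound the critical trap frequency at every line density and determine it exactly for very thick and very thin filaments. Finally, a mirror-symmetric periodic array of $N_d\ge2$ in-phase droplets has at least $2(N_d-1)$ growing modes, for any population imbalance. Such an array cannot be an equilibrium supersolid.

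## I. Introduction

In an attractive Bose-Bose mixture, quantum fluctuations can arrest the mean-field collapse and produce a dilute self-bound liquid [1,2]. The $^{41}$K-$^{87}$Rb liquid survives for tens of milliseconds [3], long enough for surface tension to drive its motion.

A classical inviscid cylinder of radius $R$ is unstable for wave numbers $k<1/R$, and the fastest mode has $kR=0.697$ [4]. Ancilotto, Barranco and Pi [5] found a similar breakup by simulating $^{41}$K-$^{87}$Rb filaments, for which they tabulated three line densities. They also proposed that the resulting droplet array is a supersolid when one species is in excess, extending the single-droplet study of Ref. [6]. Breakup was later observed in a waveguide [7].

Ancilotto, Modugno and Fort [8] then showed, by solving the Bogoliubov-de Gennes equations numerically, that transverse confinement can suppress the instability. Using a classical incompressible model, they identified the critical trap frequency with the inverse capillary time $1/\tau_c$. To our knowledge, neither this law nor the stabilization itself has been derived from the quantum equations, and the stability of the array has not been established.

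Here we prove that a sufficiently tight trap stabilizes every line density, with explicit bounds on both sides of the threshold. The law of Ref. [8] turns out to be exact for thick filaments, while thin ones obey a different law. We also show that the array proposed in Ref. [5] is unstable.

Some of the tools are known. Variational formulas for growth rates and long-wave slope criteria go back to Refs. [9,10], and Ref. [11] gives a general criterion for transverse instability. Trial functions built on a radial derivative are used in Ref. [12], and sign-counting arguments for radial equations in Ref. [13]. The closest precedents of our result on arrays concern one scalar field in one dimension: nonmonotone van der Waals states are not local minima [14], and dnoidal waves are unstable to subharmonic perturbations [15].

Section II sets up the equations, Sec. III contains the results and their proofs, and Sec. IV is a summary.

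## II. Method

### A. 3D equations

With $\hbar=1$ and $\rho_i=|\psi_i|^2$, the energy is

$$E=\int d\mathbf r\Big[\sum_{i=1}^2\Big(\frac{|\nabla\psi_i|^2}{2m_i}+V_i\rho_i\Big)+e(\rho_1,\rho_2)\Big],\tag{1}$$

where $e=\frac12\sum g_{ij}\rho_i\rho_j+\mathcal E_{\rm LHY}$. We write $e_i=\partial e/\partial\rho_i$ and $e_{ij}=\partial^2e/\partial\rho_i\partial\rho_j$.

We consider smooth stationary states with $\psi_i>0$ that are transversely bound, so that they decay exponentially away from the axis. The matrix $\mathcal W_{ij}=2\psi_ie_{ij}\psi_j$ is taken to be bounded and to vanish far from the axis. Nothing else about $e$ is needed for Theorems 1, 2 and 4.

A perturbation $e^{-i\mu_it}(\psi_i+u_i+iv_i)$ evolves according to $\partial_tu=L_-v$ and $\partial_tv=-L_+u$, with

$$L_-={\rm diag}\Big(-\frac{\nabla^2}{2m_i}+V_i+e_i-\mu_i\Big),\qquad L_+=L_-+\mathcal W .$$

Since $\langle v,L_-v\rangle=\sum_i\int\psi_i^2|\nabla(v_i/\psi_i)|^2/2m_i$, the operator $L_-$ is strictly positive at any nonzero axial or Bloch wave number.

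In such a sector, a mode $e^{\Gamma t}$ solves $(L_++\Gamma^2L_-^{-1})u=0$, so $\Gamma^2$ is real. This operator increases strictly with $\Gamma^2$. It is positive for large $\Gamma$, because $L_-+\Gamma^2L_-^{-1}\ge2\Gamma$ and $\mathcal W$ is bounded. Each negative eigenvalue of $L_+$ therefore crosses zero exactly once. Hence **the number of growing modes equals the number of negative eigenvalues of $L_+$**, and the largest rate is

$$\Gamma^2=\max_u\frac{-\langle u,L_+u\rangle}{\langle u,L_-^{-1}u\rangle}.\tag{2}$$

A *filament* is a $z$-independent, axially symmetric stationary state in the potentials $V_i=\frac12m_i\omega_i^2r^2$, with line densities $n_i$. It is *stable* if $L_+\ge0$ and *strictly stable* if $L_+>0$.

### B. Effective single-component equation

Following Refs. [1,5,8], one may lock the densities to $\rho_2=\kappa\rho_1$, with $\kappa=\sqrt{g_{11}/g_{22}}$. Then $e=\beta\rho_1^2+\gamma\rho_1^{5/2}$, with $\beta<0<\gamma$. Define

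$$\rho_0=\Big(\frac{2\beta}{3\gamma}\Big)^2,\qquad E_0=\frac{2|\beta|\rho_0}{3},\qquad \xi^2=\frac{1}{E_0}\Big(\frac1{m_1}+\frac{\kappa}{m_2}\Big),\qquad \Omega^2=\frac{(m_1\omega_1^2+\kappa m_2\omega_2^2)\xi^2}{E_0}.$$

We measure lengths in units of $\xi$ and set $\rho_1=\rho_0\phi^2$. The energy density becomes $\frac12|\nabla\phi|^2+\frac12\Omega^2r^2\phi^2+\varepsilon(\phi)$, with $\varepsilon=\phi^5-\frac32\phi^4$. The bulk chemical potential, bulk pressure and interfacial potential are

$$G=\tfrac52\phi^3-3\phi^2,\qquad P=\tfrac32\phi^4(\phi-1),\qquad F=\varepsilon+\tfrac12\phi^2=\tfrac12\phi^2(1-\phi)^2(1+2\phi).$$

We also put $W=\phi\,dG/d\phi=\frac{15}2\phi^3-6\phi^2$. The surface tension is $\sigma=\int_0^1\sqrt{2F}\,d\phi=3(1+\sqrt3)/35$.

It is convenient to use the area variable $s=r^2/2$. A prime denotes $d/ds$, and

$$p=-\phi',\qquad y=p/\phi,\qquad A=\mu-G,\qquad B=A-W .$$

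The stationary equation and the radial part of $L_+$ read

$$(sp)'=(A-\Omega^2s)\phi,\qquad L=-\partial_s\,s\,\partial_s+\Omega^2s-B .\tag{3}$$

The lowest eigenfunction of $L_+$ is radial, so $L$ decides stability.

In this model we consider all radially decreasing solutions. They include the transverse ground state, which exists for every $\Omega>0$ and every line density. For $\Omega>0$, the maximum principle gives $p>0$ on $[0,\infty)$, and the oscillator tail gives $y\to\Omega$ at infinity.

We specify the line density by the radius $R$ of a bulk cylinder with the same number of atoms, $R^2=2\int_0^\infty\phi^2ds$. The Bond number

$${\rm Bo}=\Omega^2R^3/\sigma$$

equals $(\bar\omega\tau_c)^2$. Here $\tau_c$ is the capillary time of Ref. [5], evaluated with this radius and with bulk densities, and $\bar\omega^2$ is the mass-weighted mean of $\omega_i^2$. The law of Ref. [8] is ${\rm Bo}=1$.

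## III. Results

### A. Time scales for breakup

We begin with the full two-component problem. Let $m={\rm diag}(m_1,m_2)$, with largest entry $m_>$. On perturbations proportional to $e^{ikz}$, the transverse operators $L_\pm$ become $L_\pm+k^2/2m$. Define

$$k_c^2=\sup_u\frac{-\langle u,L_+u\rangle}{Q_u},\qquad Q_u=\langle u,(2m)^{-1}u\rangle .$$

**Theorem 1.** *If $k_c^2>0$, a nonzero wave number is unstable exactly when $|k|<k_c$. On $0<k<k_c$, the ratio $\Gamma^2/[k^2(k_c^2-k^2)]$ is nonincreasing. Consequently,*

$$k_{\max}\le \frac{k_c}{\sqrt2},\qquad \frac{k^2(k_c^2-k^2)}{4m_>^2}\le\Gamma^2(k)\le c^2k^2\Big(1-\frac{k^2}{k_c^2}\Big),\tag{4}$$

*where $c=\lim_{k\to0}\Gamma/k$. If the profile is a nondegenerate transverse minimum at fixed $n_i$, then $-c^2$ is the lowest eigenvalue of the matrix $\sqrt{n_i/m_i}\,(\partial\mu_i/\partial n_j)\sqrt{n_j/m_j}$.*

*Proof.* The band follows from the counting rule of Sec. II A. Put $h_u=\langle u,(L_++k_c^2/2m)u\rangle\ge0$. Equation (2) gives

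$$\frac{\Gamma^2}{k^2(k_c^2-k^2)}=\max_u\frac{Q_u-h_u/(k_c^2-k^2)}{D_u(k)},\qquad D_u=\Big\langle u,\Big(\frac{L_-}{k^2}+\frac1{2m}\Big)^{-1}u\Big\rangle .$$

For each $u$, the numerator is nonincreasing in $k$ and the denominator is nondecreasing. This proves the monotonicity and the upper bound. Since $k^2(k_c^2-k^2)$ decreases beyond $k_c/\sqrt2$, so does $\Gamma$. For the lower bound, take the $u$ with $h_u=0$ and use $D_u\le\langle u,2mu\rangle\le4m_>^2Q_u$.

As $k\to0$, $D_u$ decreases to $\sum_i m_i|\delta n_i|^2/2n_i$, where $\delta n_i=2\langle\psi_i,u_i\rangle$. At fixed $\delta n_i$, the minimum of $\langle u,L_+u\rangle$ is $\frac12\sum\delta n_i^*(\partial\mu_i/\partial n_j)\delta n_j$. It is attained at $u=\sum_j\delta n_j\,\partial\psi/\partial n_j$. Interchanging the suprema over $k$ and $u$ gives $c^2$. ∎

Rayleigh's ratio $k_{\max}/k_c=0.697$ thus lies just below a ceiling of $0.707$ that holds for every profile, composition and trap strength.

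### B. Equilibrium structure of a confined filament

We next collect properties of the solutions of Eq. (3) for $\Omega>0$. Let

$$M(s)=\int_s^\infty\phi^2dt,\qquad K(s)=\int_s^\infty p^2dt,\qquad \nu=\mu+\tfrac12 .$$

The subscript 0 on $\phi,y,p,F,P,\varepsilon,M,K$ denotes the value at $s=0$, so that $M_0=R^2/2$.

Multiplying Eq. (3) by $2p$ and integrating from $s$ to infinity gives

$$sp^2-K=F-\nu\phi^2+\Omega^2(s\phi^2+M).\tag{5}$$

On the axis, Eq. (3) gives $y_0=A(\phi_0)$. Evaluating Eq. (5) at $s=0$, and also integrating it over all $s$, we obtain

$$\nu\phi_0^2=F_0+\Omega^2M_0+K_0,\tag{6}$$

$$P_0=\Omega^2M_0+K_0-y_0\phi_0^2=\int_0^\infty(\Omega\phi-p)^2ds+(\Omega-y_0)\phi_0^2,\tag{7}$$

$$\int_0^\infty F\,ds=\nu M_0-2\Omega^2\int_0^\infty s\phi^2ds .\tag{8}$$

The last integral in Eq. (7) is strictly positive, because a Gaussian does not solve Eq. (3). The monotonicity of $\phi$ and the Cauchy-Schwarz inequality give

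$$s\phi^2+M\le M_0\le\frac{\phi_0^2}{\phi^2}(s\phi^2+M),\qquad \int_0^\infty s\phi^2ds\ge\frac{M_0^2}{2\phi_0^2},\qquad M_0K_0\ge\frac{\phi_0^4}4 .\tag{9}$$

Differentiating Eq. (3) gives

$$Lp=\Omega^2\phi+p'=T/s,\qquad T\equiv A\phi-p .\tag{10}$$

The sign of $T$ controls all our sufficient conditions for stability.

**Lemma 1.** *Each of $T$ and $Z=\Omega\phi-p$ is nonnegative on an initial interval, possibly empty or infinite, and nonpositive beyond it. If $\mu\ge\Omega$, then $T\ge0$ everywhere and $T\not\equiv0$.*

*Proof.* Equations (3) and (10) imply

$$(se^{-\Omega s}Z)'=(\Omega-A)\phi\,e^{-\Omega s},\qquad \tilde T'=se^{-\int_0^sB}\phi\,(\Omega^2-AB),$$

where $\tilde T=se^{-\int_0^sB}T$. As functions of $\rho=\phi^2$, both

$$A=\mu+3\rho-\tfrac52\rho^{3/2}\quad\text{and}\quad B=\mu+9\rho-10\rho^{3/2}$$

are concave.

The set where $A>\Omega$ is therefore an interval. The function $se^{-\Omega s}Z$ starts from zero, rises, falls, and rises back to zero, where some of these stages may be absent. This proves the claim for $Z$.

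Since $A(\phi_0)=y_0>0$, we have $A>0$ on an initial interval $[0,s_A)$. Beyond it, $T=A\phi-p<0$. Within it, $AB>\Omega^2$ holds on a single interval, because $\ln A+\ln B$ is concave where it is defined. So $\tilde T$ also starts from zero, rises, falls and rises. Its final value is negative if $s_A$ is finite. If $s_A=\infty$, then $B\to\mu\ge0$ with an integrable remainder, and the final value is zero. In both cases the stated sign pattern follows.

If $\mu\ge\Omega$, then $s_A=\infty$ and $AB>\Omega^2$ for all small $\rho>0$. The last rise is absent, and $\tilde T$ falls to zero through positive values. ∎

For $\mu<\Omega$, the last rise of $se^{-\Omega s}Z$ is present. There is then a finite $s_\Omega\ge0$ such that $y\le\Omega$ before it and $y\ge\Omega$ after it. It follows that

$$M(s)\le\frac{\phi^2}{2\Omega}\quad(s\ge s_\Omega),\qquad s_\Omega\ge\frac{M_0}{\phi_0^2}-\frac1{2\Omega}.\tag{11}$$

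### C. Capillary instability

Two conditions for instability hold without locking the densities.

**Theorem 2.** *Every two-component filament satisfies*

$$k_c^2\ge\frac{\sum_i\int d^2r\,\big[(\partial_r\psi_i)^2/(m_ir^2)-2m_i\omega_i^2\psi_i^2\big]}{\sum_i\int d^2r\,(\partial_r\psi_i)^2/m_i}.\tag{12}$$

*In particular, every free-standing filament is unstable. If a filament is stable, the bulk pressure $P=\sum\rho_ie_i-e$ at its axial densities obeys*

$$P\ge\sum_i\omega_i\rho_i-\Big(\sum_i\frac{\rho_i}{m_i}\Big)^{1/2}\Big(\sum_im_i\omega_i^2\rho_i\Big)^{1/2}.\tag{13}$$

The right side of Eq. (13) vanishes when the two oscillator lengths are equal. For a sharp surface, the right side of Eq. (12) is the classical value $(1-{\rm Bo})/R^2$.

*Proof.* Let $p_i=-\psi_i'$. As in Eq. (10), $(L_+p)_i=m_i\omega_i^2\psi_i+p_i'/m_i$. For a scalar function $\theta(s)$, therefore,

$$\frac{\langle\theta p,L_+\theta p\rangle}{2\pi}=\sum_i\int_0^\infty\Big[\frac{s\theta'^2p_i^2}{m_i}+\theta^2p_i\Big(m_i\omega_i^2\psi_i+\frac{p_i'}{m_i}\Big)\Big]ds .$$

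For $\theta=\sqrt s$, the right side is $\frac14\sum\int(2m_i\omega_i^2\psi_i^2-p_i^2/m_i)\,ds$. This gives Eq. (12).

For $\theta=1$, it shows that stability requires $\sum p_i^2/m_i\le\sum m_i\omega_i^2\rho_i$ on the axis. The steps leading to Eq. (7), summed over the two species, give

$$P=\sum_i\Big[\frac1{m_i}\int_0^\infty(m_i\omega_i\psi_i-p_i)^2ds+\omega_i\rho_i(0)-\frac{\psi_i(0)p_i(0)}{m_i}\Big].$$

Applying the Cauchy-Schwarz inequality to the last term yields Eq. (13). ∎

We now turn to the locked mixture, where we can also prove stability. Let $\Omega_-(R)$ be the infimum of the frequencies at which some filament of radius $R$ is stable. Let $\Omega_+(R)$ be the supremum of those at which some filament of radius $R$ is not strictly stable. Every change of stability occurs between these two values.

**Theorem 3.**

*(a) A stable filament satisfies*

$$\rho_1(0)>\rho_0,\qquad \Omega R^2>\frac1{\sqrt2},\qquad {\rm Bo}^2\Big(1+\frac32\Omega^2R^2\Big)>1 .$$

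*(b) A filament is strictly stable if any one of the following holds:*

$$\mu\ge\Omega,\qquad \rho_1(0)\ge\frac94\rho_0,\qquad \Omega\ge\frac9{4R^2}+\frac9{8R}.$$

*(c) The critical frequencies obey*

$$\lim_{R\to0}\Omega_\pm R^2=1,\qquad \lim_{R\to\infty}\frac{\Omega_\pm^2R^3}{\sigma}=1 .$$

*Proof of (a).* The two trial functions of Theorem 2 give $y_0\le\Omega$ and $K_0\le2\Omega^2M_0$. The first inequality and Eq. (7) give $P_0>0$, that is, $\phi_0>1$. The second inequality and Eq. (9) give

$$\Omega R^2\ge\phi_0^2/\sqrt2 .\tag{14}$$

Next, Eq. (7) gives $P_0<3\Omega^2M_0$. Hence $\phi_0-1<2\Omega^2M_0/\phi_0^4$, and so $F_0/\phi_0^2<6\Omega^4M_0^2$. Equations (6), (8) and (9) give $\int F\,ds\le M_0(K_0+F_0)/\phi_0^2$. Since $\phi_0>1$,

$$\sigma^2\le\Big(\int_0^\infty\!\sqrt{2F}\,p\,ds\Big)^2\le2K_0\int_0^\infty\! F\,ds<8\Omega^4M_0^3(1+3\Omega^2M_0).$$

With $M_0=R^2/2$, this is the third inequality. ∎

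*Proof of (b).* Let $v>0$ be the ground state of $L$, with eigenvalue $\lambda$. If $\mu\ge\Omega$, Lemma 1 gives $\lambda\int vp\,ds=\int vT\,ds/s>0$.

If instead $\mu<\Omega$, Eqs. (6) and (9) give

$$\Big(\Omega\sqrt{M_0}-\frac{\phi_0^2}{2\sqrt{M_0}}\Big)^2\le(\mu-\Omega)\phi_0^2-\varepsilon_0<\phi_0^4\Big(\frac32-\phi_0\Big)\le\frac{1944}{3125}.$$

Thus $\phi_0<3/2$ and $\Omega<9/(4R^2)+9/(8R)$. Each of the last two conditions in (b) therefore forces $\mu\ge\Omega$. ∎

Part (c) requires a finer criterion. For $\frac12<b\le1$, let $C_b(s)=\int_s^\infty p\,L(t^bp)\,dt$. Using Eq. (10) and integrating by parts,

$$C_b(s)=\Omega^2\int_s^\infty t^b\phi p\,dt+\Big(b-\frac12\Big)s^bp^2-\frac b2\int_s^\infty t^{b-1}p^2dt .\tag{15}$$

**Lemma 2.** *If $C_b(s)>0$ for all $s\ge0$, the filament is strictly stable.*

*Proof.* Suppose that it is not. Let $v$ be the regular solution of $Lv=0$ with $v(0)>0$, and put $\eta=v/p$. The function $X=sp^2\eta'$ obeys $X(0)=0$ and $X'=vT/s$. Let $[0,s_1]$ be the maximal interval on which $X\ge0$. On it, $\eta$ is positive and nondecreasing.

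If $s_1=\infty$, then $v$ has no zero, so $L\ge0$ by Sturm's theorem. The lowest eigenvalue is then zero, and $v$ is the decaying ground state.

If $s_1<\infty$, then $X(s_1)=0$, and $T$ takes negative values immediately beyond $s_1$. By Lemma 1, $T\le0$ for all $s>s_1$. In this case we redefine $\eta$ to equal the constant $\eta(s_1)$ there.

In both cases $\eta$ is nondecreasing, while $\eta p$ is a decaying $C^1$ function with $L(\eta p)\le0$. Hence

$$0\ge\int_0^\infty s^bp\,L(\eta p)\,ds=\eta(0)C_b(0)+\int_0^\infty\eta'C_b\,ds>0,$$

which is a contradiction. ∎

*Proof of (c), thin filaments.* Filaments with $\Omega R^2\le1/\sqrt2$ are unstable. Those with $\phi_0\ge3/2$ are strictly stable and, by Eq. (14), have $\Omega R^2>3/2$.

For all the others, $\Omega\to\infty$ as $R\to0$, while $G$ and $W$ remain bounded. The radial oscillator levels are $2\Omega$ apart, so regular perturbation theory applies. It gives $\phi=\phi_0e^{-\Omega s}+O(1/\Omega)$ and

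$$\Omega R^2=\phi_0^2+O(1/\Omega),\qquad \lambda=\frac{\int W\phi^2ds}{\int\phi^2ds}+O(1/\Omega)=3\phi_0^2(\phi_0-1)+O(1/\Omega).$$

Stability therefore changes at $\Omega R^2=1+o(1)$. ∎

*Proof of (c), thick filaments.* By (a), stable filaments have ${\rm Bo}\ge1-o(1)$, since $\Omega^2R^2=\sigma{\rm Bo}/R$. Now consider filaments that are not strictly stable, with $R\to\infty$ and ${\rm Bo}\ge1$. We must show that ${\rm Bo}\to1$.

(i) *The profile has a small slope.* By (b), $\mu<\Omega$, $\phi_0<3/2$ and $\Omega=O(1/R)$. Since $\Omega M_0\to\infty$, Eq. (11) gives $s_\Omega\ge[1-o(1)]M_0/\phi_0^2$. In particular $y_0\le\Omega$, and so $\phi_0>1$ by Eq. (7).

Let $Y=\sup_{s\ge s_\Omega}y$. For $s\ge s_\Omega$, insert into Eq. (5) the bounds $F\le\phi^2/2$, $\nu>0$, $K\le Y\phi^2/2$ and $M\le\phi^2/2\Omega$. This gives

$$Y^2\le\Omega^2+\frac{1+Y+\Omega}{2s_\Omega}.$$

Thus $y=O(1/R)$ and $K(s)=O(\phi^2/R)$, uniformly in $s$.

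(ii) *The axial density tends to $\rho_0$.* Equations (5), (9) and (15) give

$$2C_1=F-\nu\phi^2+2\Omega^2(s\phi^2+M)\ge\phi^2\big(2\Omega^2M_0/\phi_0^2-\nu\big).$$

By Lemma 2, the last bracket cannot be positive. With Eq. (6), this means $\Omega^2M_0\le K_0+F_0$. Equation (7) then yields

$$\tfrac12\phi_0^2(\phi_0^3-1)=P_0-F_0\le2K_0 .$$

Hence $\phi_0-1$, $\Omega^2M_0$ and $\nu$ are all $O(1/R)$. It follows that $\Omega=O(R^{-3/2})$ and $s_\Omega\ge[1-o(1)]R^2/2$.

(iii) *The surface term is at most $\sigma/R$.* Equations (5) and (9) give $sp^2\le F+O(1/R)$. Splitting the integral for $K_0$ at $s_\Omega$,

$$K_0\le\frac{\Omega\phi_0^2}2+\frac1{\sqrt{s_\Omega}}\int_0^{\phi_0}\sqrt{F+O(1/R)}\,d\phi\le\frac{\sigma+o(1)}R .$$

(iv) *Application of Lemma 2.* Fix $b\in(\frac12,1)$ and a small $\delta>0$, and define $s_\delta$ by $\phi(s_\delta)=1-\delta$. For $s\ge s_\delta$ and large $R$, Eq. (5) gives

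$$sp^2\ge F-\nu\phi^2\ge\delta^2\phi^2/4 .$$

The last term of Eq. (15) is at most $\frac b2s^{b-1}K(s)=O(s^{b-1}\phi^2/R)$ in size. Therefore $C_b>0$ for $s\ge s_\delta$.

Since $s_\delta\le M_0/(1-\delta)^2$, the same estimate shows that $y(s_\delta)>\Omega$ for large $R$. Hence $s_\delta\ge s_\Omega$.

Below $s_\Omega$ we have $p\le\Omega\phi$. Splitting the integral at $t=1/\Omega$ gives

$$\int_0^{s_\Omega}t^{b-1}p^2dt\le\Big(\frac1b+\frac12\Big)\phi_0^2\,\Omega^{2-b}=o(\Omega^2s_\Omega^b).$$

For $s\le s_\delta$, therefore,

$$2C_b\ge s_\Omega^{b-1}\big\{\Omega^2s_\Omega[(1-\delta)^2-o(1)]-bK_0\big\}.$$

By Lemma 2, the expression in braces cannot be positive. Steps (ii) and (iii) then give ${\rm Bo}\le2b/(1-\delta)^2+o(1)$. Letting $b\to\frac12$ and $\delta\to0$ completes the proof. ∎

The critical frequency thus scales as $n_1^{-1}$ at low line density and as $n_1^{-3/4}$ at high line density. In both limits the axial density at threshold tends to $\rho_0$, so the first inequality in (a) is sharp.

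For thin filaments the threshold value of ${\rm Bo}$ diverges as $1/(\sigma R)$, and the classical law fails. Reading the radius, density and surface tension off the profile, as in Ref. [8], does not locate the threshold there either. By scaling, $\bar\omega\tau_c$ then takes the same value for every oscillator Gaussian, stable or not.

As an example, take the confined filament of Ref. [5], with $a_{12}=-90\,a_0$, $n_1=0.159\,a_0^{-1}$ and a potassium trap frequency of 100 Hz. The definitions of Sec. II B give $R\approx1.85$ and $\Omega\approx0.13$. Then $\Omega R^2\approx0.44<1/\sqrt2$, so part (a) predicts the breakup found in that work.

### D. Absence of supersolid equilibrium in the fragmented state

We return to the two-component functional (1), with arbitrary populations and arbitrary $z$-independent confinement. The system is closed on a ring of length $N_d\,d$. An *array* is a positive stationary state of period $d$ that is not uniform along $z$.

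**Theorem 4.** *Suppose that an array is even about a plane $z=0$. Then it has at least two growing modes at each Bloch wave number $q=2\pi j/(N_d\,d)$, with $j=1,\dots,N_d-1$. For $N_d\ge2$, it is not a local energy minimum at fixed atom numbers. The same holds in a toroidal trap of any radius, with $z$ replaced by the azimuthal angle.*

*Proof.* The function $\chi=\partial_z\psi\not\equiv0$ satisfies $L_+\chi=0$. By symmetry, it vanishes on the planes $z=0$ and $z=d/2$ and on their periodic images. Define

$$u=\alpha_1\chi\quad(0<z<d/2),\qquad u=\alpha_2\chi\quad(d/2<z<d),$$

and extend it by $u(z+d)=e^{iqd}u(z)$. These continuous functions form a two-dimensional space. Integration by parts on each slab gives $\langle u,L_+u\rangle=0$ for all of them.

Suppose that $L_+$ has at most one negative eigenvalue at this $q$. Then some nonzero $u$ in this space is orthogonal to all negative eigenfunctions. Its quadratic form vanishes, so $L_+u=0$, and $\partial_zu$ must be continuous.

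The jumps of $\partial_zu$ at $z=d/2$ and $z=d$ are $(\alpha_2-\alpha_1)\partial_z\chi$ and $(e^{iqd}\alpha_1-\alpha_2)\partial_z\chi$. The derivative $\partial_z\chi$ cannot vanish identically on either plane. If it did, $\chi$ continued by zero across that plane would solve $L_+\chi=0$. A solution of $|\nabla^2\chi|\le C|\chi|$ that vanishes on an open set vanishes everywhere [16], so we would have $\chi\equiv0$.

Thus $\alpha_1=\alpha_2=e^{iqd}\alpha_1$. Since $e^{iqd}\ne1$, this forces $u=0$, a contradiction.

There are therefore at least two negative eigenvalues, and hence two growing modes. The eigenfunctions are orthogonal to each $\psi_i$, because $q\ne0$, so they lower the energy at fixed atom numbers. In a torus, the same argument applies to the angular derivative of $\psi$, with wedges in place of slabs. ∎

On long rings, the mirror symmetry is unnecessary if the cross interaction is attractive throughout the state, $e_{12}\le0$. In that case, taking absolute values componentwise gives $\langle|\chi|,L_+|\chi|\rangle\le0$.

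If $L_+$ were nonnegative on $d$-periodic functions, $|\chi|$ would be a zero mode. The strong maximum principle would make each $|\chi_i|$ either strictly positive or identically zero. Each $\chi_i$ has zero mean along $z$, so this would imply $\chi\equiv0$. Hence $L_+$ has a negative eigenvalue. Multiplying its real eigenfunction by $e^{iqz}$ raises the energy only by $O(q^2)$, and the array is unstable at all small $q\ne0$.

The superfluid fraction $f_s=0.53$ reported in Ref. [5] therefore belongs to a saddle point of the energy. A minimization that preserves the period $d$ cannot detect this, because all the modes in Theorem 4 break that period.

## IV. Summary and outlook

The Rayleigh-Plateau instability affects every free-standing filament of a Bose-Bose liquid, and its growth rate obeys the bounds (4) for any composition. With locked densities, stability in a waveguide can change only while the axial density lies between $\rho_0$ and $9\rho_0/4$. The threshold tends to $\bar\omega\tau_c=1$ for thick filaments and to $\Omega R^2=1$ for thin ones. Symmetric periodic arrays of in-phase droplets are unstable, whether or not a superfluid background connects the droplets.

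These results concern linear stability within the functional (1), and Theorem 3 also assumes a locked density ratio. We have not proved that stability changes only once between $\Omega_-$ and $\Omega_+$. Theorem 4 does not give a lifetime, so well-separated droplets may remain a coherent transient for the duration of an experiment. It does not cover a single droplet on a ring [6], states with nodes or phase winding, or nonlocal interactions.
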